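# Randomly growing braids on any number of strands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the drift, for the Artin length, of a finitely supported random walk on the braid group $B_n$, $n\ge3$. It is the maximum of a one-parameter family of analytic functions of the step law, each given by a geometrically convergent series of polynomials. When the support contains the Artin generators, the space of step laws splits, outside a closed null set, into at least $\binom n2+1$ phases of analyticity. We determine the limit law of the length, which is Gaussian inside the phases but not always at the transitions. Finally, for every $n\ge4$, no finite system of polynomial equations can give the drift.

## 1. Introduction

Hang $n\ge 3$ strands side by side. At each unit of time, cross two neighboring strands, choosing the pair and the sign of the crossing at random. After $N$ steps we have a braid $X_N$. Pulling on the strands removes some crossings, and the *length* $|X_N|$ is the number left in a best possible diagram. How fast does it grow?

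In algebraic terms, $(X_N)$ is a random walk on

$$B_n=\langle\sigma_1,\dots,\sigma_{n-1}\mid \sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\ \sigma_i\sigma_j=\sigma_j\sigma_i\text{ for }|i-j|\ge2\rangle ,$$

and $|\cdot|$ is the word length for the Artin generators $S=\{\sigma_i^{\pm1}\}$. The *drift* $\gamma=\lim|X_N|/N$ is a function of the step law $\nu$.

For $n=3$, Mairesse and Mathéus [13] obtained $\gamma$ from a finite system of polynomial equations. Its graph, their *manta ray*, is made of four analytic pieces. Their method needs a description of Artin geodesics. None is known for $n\ge4$, and they regarded that case as out of reach.

This paper treats every $n$ and every finitely supported generating $\nu$. Let $\Delta$ be the half twist and let $m=\binom n2$ be its length. For $s\in[-m,m]$, set

$$\Lambda_s(g)=\min_{k\in\mathbb Z}\big(|g\Delta^k|-sk\big).\tag{1}$$

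Set $\delta_s(x_1)=\Lambda_s(x_1)$ and, for $k\ge2$,

$$\delta_s(x_1,\dots,x_k)=\Lambda_s(x_1\cdots x_k)-\Lambda_s(x_2\cdots x_k)-\Lambda_s(x_1\cdots x_{k-1})+\Lambda_s(x_2\cdots x_{k-1}).$$

We prove that

$$\gamma(\nu)=\max_{|s|\le m}\gamma_s(\nu),\qquad \gamma_s(\nu)=\sum_{k\ge1}\ \sum_{x_1,\dots,x_k}\delta_s(x_1,\dots,x_k)\,\nu(x_1)\cdots\nu(x_k).\tag{2}$$

The series converges geometrically, even for $\nu$ slightly complex. Each of its coefficients can be found by a finite search.

The maximizing value of $s$ labels the phases. For nearest neighbor walks and almost every $\nu$, it is rational and locally constant. All the values $m,m-2,\dots,-m$ occur, and for $n=3$ they are the four pieces of the manta ray. The fluctuations of $|X_N|$ are Gaussian when the maximizer is unique. Otherwise their limit law is that of the maximum of two Gaussian variables. This already happens for the simple random walk on $B_3$.

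One would like to replace (2) by finitely many polynomial equations, as in [13]. We prove that this is impossible for every $n\ge4$.

The proofs go as follows.

(A) Using linking numbers, exhibit a periodic braid along which all geodesics for $\Lambda_s$ can be made to merge.

(B) Show that the walk often spells this braid at times when geodesics are forced to follow it. At such times $\Lambda_s$ is exactly additive.

(C) Recover $|\cdot|$ from the $\Lambda_s$ by convex duality.

(D) Continue one phase analytically to the boundary of the simplex of laws, where a scaling limit contains an arctangent.

The drift $1/4$ of the simple walk on $B_3$ appears in [19], and minimal diagrams on three strands are described in [1]. With an unbounded number of strands, minimality is co-NP-complete [17]. Explicit formulas for the drift are known on virtually free groups [4, 9], and analyticity on hyperbolic groups [10]. Mathieu and Sisto [15] prove differentiability of the drift and a central limit theorem on acylindrically hyperbolic groups. This covers the quotient of $B_n$ by its center, but not $B_n$. On that quotient the drift is $\gamma_0$, so (2) improves differentiability to analyticity for the walks and the metric considered here. Step (B) rests on two estimates from [15]. The central limit theorem for quasimorphisms [2] applies to the Garside infimum, but not to the length.

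Step (A) is modeled on memory loss for products of max-plus matrices [12]. It plays for Artin geodesics the role that blocking patterns play for random Garside normal forms [11]; see also [8]. Step (C) is a Shapley–Folkman argument.

We do not decide whether the number of phases is finite for $n\ge4$, and we do not describe the harmonic measure.

## 2. Preliminaries

Let $\Omega\subset B_n$ be finite and generate $B_n$ as a semigroup. Let $\mathcal P$ be the open simplex of laws with support $\Omega$. Given $\nu\in\mathcal P$, let $(x_i)_{i\in\mathbb Z}$ be i.i.d. with law $\nu$. Set $X_{a,b}=x_{a+1}\cdots x_b$ and $X_N=X_{0,N}$. The drift exists almost surely and in $L^1$, and it is positive because $B_n$ is nonamenable [18].

Let $Z=\langle\Delta^2\rangle$ be the center. A *path* is an edge path in the Cayley graph of $(B_n,S)$. The distance $d$, and the words "within $R$", refer to the word metric of $B_n/Z$.

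The group $B_n/Z$ acts acylindrically on a hyperbolic graph $\mathcal C$, defined as follows.

- For $n\ge4$, $\mathcal C$ is the curve graph of the sphere with $n+1$ punctures. Pseudo-Anosov braids are loxodromic [5, 14].
- For $n=3$, $\mathcal C$ has vertices $g\langle\Delta\rangle$, joined to the $g\sigma_i^{\pm1}\langle\Delta\rangle$. It is a tree of triangles, since $B_3/Z=\langle\Delta\rangle*\langle\sigma_1\sigma_2\rangle\cong\mathbb Z/2*\mathbb Z/3$.

Fix a vertex $o$ and write $\|g\|=d_{\mathcal C}(o,go)$. In an acylindrical action, loxodromic elements have virtually cyclic centralizers, and two of them with the same attracting point have a common positive power [16].

We use two results of Mathieu and Sisto.

**Linear progress** ([15, Theorem 9.1], applied to the walk and to its reflection). There is $c>0$ such that, for all $g$ and $k$,

$$\mathbb P(\|gX_k\|\le ck)\le c^{-1}e^{-ck},\qquad \mathbb P(\|X_kg\|\le ck)\le c^{-1}e^{-ck}.\tag{3}$$

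**Superlinear divergence** ([15, Proposition 10.3]). There are a constant $C$ and a function $\rho$ tending to infinity with the following property. If $\alpha_i$ is a path from $g_i$ to $h_i$ in $B_n/Z$, for $i=1,2$, then one of the two has length at least

$$\big(\|g_1^{-1}h_1\|-\|g_1^{-1}g_2\|-\|h_1^{-1}h_2\|-C\big)\,\rho\big(d(\alpha_1,\alpha_2)\big).\tag{4}$$

Call a path an *$A$-quasigeodesic* if each subpath has length at most $A$ times the distance between its ends. The next lemma is a deterministic form of the deviation argument of [15].

**Lemma 2.1.** *For all $A\ge1$ and $\ell>0$ there is $R$ with the following property. Let $g_p,\dots,g_q$ satisfy $d(g_j,g_{j+1})\le A$. Let $i\in[p,q]$ be such that $\|g_a^{-1}g_b\|\ge\ell(b-a)-A$ whenever $p\le a\le i\le b\le q$. Then every $A$-quasigeodesic $\alpha$ whose ends are within $A$ of $g_p$ and $g_q$ passes within $R$ of $g_i$.*

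*Proof.* Choose $r\ge A$ such that $\rho\ge2A^2/\ell$ on $[r-A,\infty)$, and suppose that $d(g_i,\alpha)>r$. Let $a<i<b$ be the indices closest to $i$ for which $g_a$ and $g_b$ are within $r$ of $\alpha$. Joining $g_a,\dots,g_b$ gives a path of length at most $A(b-a)$, at distance at least $r-A$ from $\alpha$. The corresponding subpath of $\alpha$ has length at most $A^2(b-a)+2Ar$. So (4) gives

$$A^2(b-a)+2Ar\ge\frac{2A^2}{\ell}\big(\ell(b-a)-C'r\big),$$

where $C'$ depends only on $A$ and $n$. This bounds $b-a$, and hence $d(g_i,\alpha)$. □

## 3. The braid group on $n$ strands

We use standard Garside theory [6]. Write $g\preceq h$ if $g^{-1}h$ is positive. This is a lattice order, and the elements between $1$ and $\Delta$ are called *simple*. Set

$$\inf g=\max\{k:\Delta^k\preceq g\},\qquad \sup g=\min\{k:g\preceq\Delta^k\}.$$

These functions are superadditive and subadditive respectively. Let $\gamma_{\inf}$ and $\gamma_{\sup}$ be their drifts. Let $e(g)$ be the exponent sum, and $e(\nu)$ its mean under $\nu$. Conjugation by $\Delta$ preserves lengths. The *mirror* automorphism $\sigma_i\mapsto\sigma_i^{-1}$ exchanges $\Lambda_s$ and $\Lambda_{-s}$.

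Name the strands by their initial positions, and let $\operatorname{lk}_{ij}(g)$ be the signed number of crossings of strands $i$ and $j$. Then $\operatorname{lk}_{ij}(g\Delta)=\operatorname{lk}_{ij}(g)+1$, and $\operatorname{lk}_{ij}(fg)=\operatorname{lk}_{ij}(f)+\operatorname{lk}_{ij}(g)$ when $f$ is in the pure braid group $P_n$. In particular,

$$\chi=\tfrac12(\operatorname{lk}_{12}-\operatorname{lk}_{13})$$

is a homomorphism $P_n/Z\to\mathbb Z$. Throughout, $t=s/m$.

**Lemma 3.1.**

(i) *The function $\Lambda_s$ is subadditive, $te(g)\le\Lambda_s(g)\le|g|$, and $\Lambda_s(g\Delta)=\Lambda_s(\Delta g)=\Lambda_s(g)+s$.*

(ii) *For $s\ge m-2$, $\Lambda_s(g)=e(g)-(m-s)\inf g$. For $s\le2-m$, $\Lambda_s(g)=-e(g)+(m+s)\sup g$.*

(iii) *The map $s\mapsto\Lambda_s(g)$ is concave and piecewise affine. Its slopes are integers bounded by $|g|$, and its corners are rationals with denominator at most $2|g|$.*

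*Proof.* Part (i) follows from the definition and from $e(\Delta)=m$.

A word for $g\Delta^k$ with $q$ negative letters has length $e(g)+mk+2q$. Moreover $q\ge\max(0,-\inf g-k)$. So, for $s\ge m-2$, the minimum in (1) is attained at $k=-\inf g$ with $q=0$. The mirror gives the rest of (ii).

For $|s|\le m-2$ we have $|g\Delta^k|-sk\ge2|k|-|g|$. Thus every minimizer satisfies $|k|\le|g|$, and (iii) follows. □

A path from $g$ to $h$ is *$s$-geodesic* if its length is $\Lambda_s(g^{-1}h)$. For all $g,h$, there is such a path from $g$ to some $h\Delta^k$. By (i), its subpaths are $s$-geodesic, so $\Lambda_s$ is additive along it. If an $s$-geodesic of length $L$ spells $v$, then for every $j$

$$(1-|t|)L\le\Lambda_s(v)-te(v)\le2|v\Delta^j|.$$

Hence $s$-geodesics are quasigeodesics, uniformly for $s$ in a compact subset of $(-m,m)$.

### 3.1. Merging of geodesics

A *pattern* is a pure braid

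$$w=\prod_{i\text{ odd}}y_i\prod_{i\text{ even}}y_i,\qquad y_i=\sigma_i^{2\epsilon_i},$$

where the sign $\epsilon_i$ depends only on the parity of $i$. Note that $\chi(w)=\pm1$.

For $n\ge4$, $w$ is a product of two multitwists that fill the punctured sphere. The curve around punctures $2,3$ meets two curves of the other family twice each. So in Thurston's construction [7, Theorem 14.1], $w$ has trace $2\pm\lambda$ with $\lambda\ge8$, and it is pseudo-Anosov. Define

$$J_w=\Big\{s:\big|s-\textstyle\sum_i\epsilon_i\big|<m-n+1\Big\}.$$

For $n=3$, we require $\epsilon_1\ne\epsilon_2$ and put $J_w=(-3,3)$. The powers of $w$ then give reduced words in the free product, so they lie in order on a geodesic line of $\mathcal C$.

In all cases the intervals $J_w$ cover $(-m,m)$. For $n\ge5$ the two patterns of constant sign suffice. For $n=4$ we have the intervals $(-6,0)$, $(-2,4)$ and $(0,6)$.

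**Proposition 3.2.** *Let $w$ be a pattern, let $J\subset J_w$ be a compact interval, and let $R>0$. The following holds for all large $K$. If $s\in J$ and an $s$-geodesic goes from $g$, within $R$ of $w^{-K}$, to $h$, within $R$ of $w^K$, then*

$$\Lambda_s(g^{-1}h)=\Lambda_s(g^{-1})+\Lambda_s(h).$$

For $n=3$ this is clear. The vertex $\langle\Delta\rangle$ separates the two ends of the path in $\mathcal C$, so the path visits a power of $\Delta$.

Assume $n\ge4$. Set $\mu_{i,i+1}=\epsilon_i$. Give all the other pairs $i<j$ a common weight $\mu_{ij}$, chosen so that $\sum_{i<j}\mu_{ij}=s$. For $s\in J$, this common weight has modulus at most $1-\kappa$, where $\kappa>0$ depends only on $J$. Define

$$\Phi=\sum_{i<j}\mu_{ij}\operatorname{lk}_{ij},\qquad D(g,h)=\Lambda_s(g^{-1}h)-\Phi(h)+\Phi(g).$$

An edge that crosses strands $i,j$ with sign $\eta$ has *defect* $1-\eta\mu_{ij}$. Call the edge *free* if it crosses some pair $i,i+1$ with sign $\epsilon_i$. Free edges have defect $0$, and all others have defect at least $\kappa$.

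Since $\Phi(g\Delta)=\Phi(g)+s$, the number $D(g,h)$ is the least total defect of a path from $g$ to $h\langle\Delta\rangle$. This least value is attained by $s$-geodesics. So $D$ satisfies the triangle inequality and $0\le D\le2d$. It is unchanged if either argument is multiplied on the right by $\Delta$, or if both are multiplied on the left by $w$. Also $D(w^i,w^j)=0$ for $i\le j$.

Call $g$ *recurrent* if a free path leads from $g$ to $w^jgz$, for some $j\ne0$ and $z\in Z$.

**Lemma 3.3.** *If $g$ is recurrent, there is $l_0$, independent of $s$, such that $D(w^{-l},g)=D(g,w^l)=0$ for all $l\ge l_0$.*

*Proof.* Strands $1$ and $3$ do not cross along the free path, so $z=1$. Hence $j\ge1$, and each pair $i,i+1$ crosses $2j$ times.

Strands $p$ and $q\ge p+2$ never cross, so their relative order is constant. When $q$ and $q+1$ cross, $p$ is on the same side of both. When $p-1$ and $p$ cross, $q$ is on the same side of both. So all nonconsecutive pairs are ordered like the pair $(1,n)$. Multiplying the path on the right by $\Delta$ if needed, assume that they are in their natural order.

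At each vertex of the path, the inverted pairs are then the $(i,i+1)$ with $i$ in some set $E$. By transitivity, $E$ contains no two consecutive integers. The crossing of $i$ and $i+1$ is the letter $\sigma_i^{\epsilon_i}$, and it adds $i$ to $E$ or removes it. No letter $\sigma_{i\pm1}^{\pm1}$ occurs while $i\in E$.

Multiply each vertex on the right by $\prod_{i\in E}\sigma_i^{-\epsilon_i}$. The result is pure. It is unchanged when $i$ enters $E$, and it is multiplied by $y_i$ when $i$ leaves $E$. Let $f$ be the pure braid obtained in this way from $g$. Then

$$w^jf=fp,$$

where $p$ is a positive word in the $y_i$ containing each of them $j$ times. There is a free path from $f$ to $g$. There is also one from $g$ to $w^jf$: for each $i$ in the final set $E$, commute the last letter $\sigma_i^{\epsilon_i}$ to the end of the given path and drop it.

Delete all strands except $i,i+1,i+2$. This maps $P_n$ to $P_3/Z$, which is free on the images of $y_i$ and $y_{i+1}$, and it kills the other $y$'s. So the subword of $p$ in $y_i,y_{i+1}$ is conjugate to $(y_iy_{i+1})^j$ in a free group. Being positive, it is alternating.

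Choose integers $r_i\le0$ with $r_i\equiv i\pmod2$, such that $r_{i+1}=r_i+1$ if $y_i$ occurs before $y_{i+1}$ in $p$, and $r_{i+1}=r_i-1$ otherwise. In the infinite word $ppp\cdots$, give the $k$th occurrence of $y_i$ the rank $r_i+2(k-1)$. Sorting by rank exchanges only commuting letters. For $k\ge1$, the letters of ranks $2k-1$ and $2k$ spell $w$.

Let $q$ be the word formed by the letters of rank at most $0$. Then $pq=qw^j$, because both sides consist of the letters of rank at most $2j$. Also $p^k=qq'$ for some $k$ and some positive word $q'$ in the $y_i$.

It follows that $fq$ commutes with $w^j$. The group $P_n/Z$ is torsion-free, so the centralizer of $w^j$ in it is cyclic. It is generated by $w$, since $\chi(w)=\pm1$. Thus $fq\in w^aZ$ for some $a$.

A positive word in the $y_i$, read from a pure braid, is a free path. So $D(f,w^a)=D(w^a,w^{kj}f)=0$. Combining these with the free paths $f\to g\to w^jf$ gives $D(w^{a-kj},g)=D(g,w^{a+j})=0$. □

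*Proof of Proposition 3.2 for $n\ge4$.* By Lemma 2.1 we may enlarge $R$, independently of $K$ and $s$, so that the path contains vertices

$$p_i\in w^ic_iZ,\qquad |c_i|\le R,\qquad -K\le i\le K.$$

Its total defect is $D(g,h)\le4R$. It therefore splits into at most $4R/\kappa+1$ free segments.

For $K$ large, two distinct indices in $[-K,-K/2]$ have the same $c_i$ and give vertices on the same free segment. For one such index $i$, the element $c_i$ is recurrent. There are finitely many possible $c_i$, so Lemma 3.3 gives $D(p_i,1)=0$ when $K$ is large. In the same way, $D(1,p_{i'})=0$ for some $i'\ge K/2$.

By Lemma 3.1(i), and since $\Phi(w)=|w|$,

$$D(p_{i'},p_i)\ge D(w^{i'},w^i)-4R\ge K(1-|t|)|w|-4R.$$

For $K$ large this exceeds the total defect, so $p_i$ precedes $p_{i'}$ on the path. Hence

$$D(g,1)+D(1,h)\le D(g,p_i)+D(p_{i'},h)\le D(g,h).$$

With the triangle inequality, this is the required identity. □

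### 3.2. Corners

**Lemma 3.4.** *Let $s\in\{m-2,m-4,\dots,2-m\}$. There are a pattern $w$ with $s\in J_w$ and a pure braid $u$ such that, for every $K$, the function $s'\mapsto\Lambda_{s'}(w^Kuw^K)$ has a corner at $s$.*

*Proof.* By mirror symmetry, assume $s\ge0$. Write $\bar x$ for the word $x$ read backwards. We choose a simple element $x$ of length $(m+s)/2$ that is a factor of $u$.

- For $(n,s)=(3,1)$ or $(4,0)$, take $\epsilon_1=1$ and $\epsilon_2=-1$. Let $x=\sigma_1\sigma_2$ or $x=\sigma_1\sigma_3\sigma_2$ respectively, and let $u=x\bar x$.
- Otherwise $(m+s)/2>n-1$, and we take all $\epsilon_i=1$. Let $\sigma_o$ and $\sigma_e$ be the products of the odd and of the even generators. Extend $\sigma_o\sigma_e$ to a simple element $x=\sigma_o\sigma_er$ of the required length, and let $u=\sigma_o\,x\,\bar r\,\sigma_e$.

In both cases $s\in J_w$. Let $\Gamma$ be the set of pairs of strands crossed by the factor $x$ of $u$. In the word $g=w^Kuw^K$, all crossings of pairs in $\Gamma$ are positive and all other crossings are negative.

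Take weights $\mu_{ij}=1$ on $\Gamma$ and $\mu_{ij}=-1$ elsewhere. Their sum is $s$, so $\Lambda_s(g)\ge\sum\mu_{ij}\operatorname{lk}_{ij}(g)=|g|$. Now replace $x$ by the negative word $x\Delta^{-1}$, of length $m-|x|$, and conjugate the following letters by $\Delta$. This gives $|g\Delta^{-1}|\le|g|-s$. So both $k=0$ and $k=-1$ attain the minimum in (1). □

## 4. Random walk on $B_n$

### 4.1. Statements of the results

Let $n\ge3$.

**Theorem 4.1.** *Every point of $\mathcal P$ has a complex neighborhood on which the series in (2) converges geometrically, uniformly in $s\in[-m,m]$. Its sum is $\gamma_s=\lim\mathbb E\Lambda_s(X_N)/N$, which is analytic in $\nu$ and concave in $s$. The drift is $\gamma=\max_s\gamma_s$.*

In particular, by Lemma 3.1(ii), $\gamma_{\inf}$ and $\gamma_{\sup}$ are analytic on $\mathcal P$, and

$$\gamma_m=e(\nu),\quad\gamma_{m-2}=e(\nu)-2\gamma_{\inf},\quad\gamma_{2-m}=-e(\nu)+2\gamma_{\sup},\quad\gamma_{-m}=-e(\nu).\tag{5}$$

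Let $\partial^\pm$ denote the one-sided derivatives in $s$. Define the *phases*

$$U_s=\{\nu\in\mathcal P:\partial^-\gamma_s(\nu)>0>\partial^+\gamma_s(\nu)\},$$

dropping the meaningless inequality when $s=\pm m$. Thus $U_m=\{\gamma_{\inf}>0\}$ and $U_{-m}=\{\gamma_{\sup}<0\}$.

**Theorem 4.2.** *Assume that $S\subset\Omega$.*

(i) *The phases are open and disjoint, and $U_s$ is empty unless $s$ is rational. On $U_s$ we have $\gamma=\gamma_s$. The drift is not analytic on any connected open set that meets two phases.*

(ii) *The complement of the union of the phases is closed and has Lebesgue measure zero. Its intersection with any compact segment of $\mathcal P$ that starts in $U_m$ has box dimension zero.*

(iii) *The $m+1$ phases $U_m,U_{m-2},\dots,U_{-m}$ are nonempty. Every continuous path in $\mathcal P$ from $U_m$ to $U_{-m}$ meets all of them.*

For $n=3$, Proposition 3.2 of [13] shows that $k\mapsto|g\Delta^k|$ is convex, with increments in $\{\pm1,\pm3\}$. So $\gamma_s$ is affine in $s$ on $[-1,1]$, there are exactly four phases, and (5) gives the four cases of formula (27) of [13].

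**Theorem 4.3.** *Let $\nu\in\mathcal P$, and let $[s_-,s_+]$ be the set of maximizers of $s\mapsto\gamma_s(\nu)$. Then*

$$\frac{|X_N|-N\gamma}{\sqrt N}\ \Longrightarrow\ \max(G_{s_-},G_{s_+}),$$

*where $(G_{s_-},G_{s_+})$ is a centered Gaussian vector with nondegenerate components. The limit is Gaussian if and only if $s_-=s_+$.*

For instance, the limit is Gaussian throughout each phase. It is not Gaussian when $\gamma_{\inf}=0$, since then $[m-2,m]\subset[s_-,s_+]$.

**Corollary 4.4.** *For the simple random walk on $B_n$, $\gamma=\gamma_0$. The length is asymptotically Gaussian if $n\equiv0,1\pmod4$, and it is not if $n=3$.*

*Proof.* By mirror symmetry, $\gamma_s$ is even in $s$. If $m$ is even, it has a corner at $0$, as shown in Section 4.4. If $n=3$, it is constant on $[-1,1]$. □

### 4.2. Cut times

Fix a pattern $w$, a compact interval $J\subset J_w$ and a pure braid $u$. Choose words $\mathbf w$ and $\mathbf u$ over $\Omega$ that represent $w$ and $u$. For words over $\Omega$, $|\cdot|$ denotes the number of letters. Set $\mathbf v=\mathbf w^{2K}\mathbf u\,\mathbf w^{2K}$. Call $\tau$ a *cut time* if

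$$\Lambda_s(X_{a,b})=\Lambda_s(X_{a,\tau})+\Lambda_s(X_{\tau,b})\quad\text{for all }s\in J,\ a\le\tau-K|\mathbf w|,\ b\ge\tau+K|\mathbf w|.$$

**Proposition 4.5.** *There are $K$ and $c'>0$ with the following property. With probability at least $1-e^{-c'k}/c'$, the word $x_1\cdots x_k$ contains at least $c'k$ disjoint occurrences of $\mathbf v$ in which the midpoints of both factors $\mathbf w^{2K}$ are cut times.*

*Proof. Step 1.* The attracting points of $w^{-1}$ and $uwu^{-1}$ in $\partial\mathcal C$ are distinct. Otherwise $w^{-i}=uw^ju^{-1}$ in $P_n/Z$ for some $i,j>0$, which is impossible since $\chi(w)\ne0$. Hence $\|w^iuw^j\|\ge\|w^i\|+\|w^j\|-O(1)$ for $i,j\ge0$. So there are $\ell_1>0$ and $A_1$, independent of $K$, such that every factor $\mathbf v'$ of $\mathbf v$ satisfies

$$\|\mathbf v'\|\ge\ell_1|\mathbf v'|-A_1 .$$

*Step 2.* Call $[a,b]$ *slow* if $\|X_{a,b}\|<\ell(b-a)-A$. Call an occurrence of $\mathbf v$ during $[i,i+|\mathbf v|]$ *regular* if no slow interval meets $[i,i+|\mathbf v|]$. We choose $\ell$ and $A$, independent of $K$, so that an occurrence is regular with conditional probability at least $1/2$.

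Take $\ell\le\min(1,c,\ell_1/2)$ and $A\ge2A_1$, with $c$ as in (3). Suppose that an interval meeting the occurrence has $p$ steps before it, $v$ steps inside it and $q$ steps after it. By Step 1 and the triangle inequality, it can be slow only if

$$r:=\max(p,q)\ge c_1(v+A),$$

where $c_1>0$ is independent of $K$, $\ell$ and $A$. In that case $b-a\le(2+1/c_1)r$.

Decrease $\ell$ so that $\ell(2+1/c_1)\le c$. Slowness then implies $\|X_{a,b}\|<cr$. Apply (3) to the longer of the two outer parts, conditioning on the other one. The conditional probability of slowness is at most $c^{-1}e^{-cr}$.

There are $O(r^2)$ intervals for each $r$. Their total probability is $O\big(\sum_{r\ge c_1A}r^2e^{-cr}\big)$, which is less than $1/2$ for $A$ large.

*Step 3.* For $K$ large, both midpoints of a regular occurrence are cut times. Let $\tau$ be one of them, and translate the trajectory so that it is at $1$ at time $\tau$. Let $g$ and $h$ be its positions at times $a$ and $b$. Take an $s$-geodesic from $g$ to $h\langle\Delta\rangle$.

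Lemma 2.1 gives a vertex $p$ of this path within $R_0$ of $w^{-K}$. Apply the lemma again, to the part of the path after $p$ and to the trajectory after time $\tau-K|\mathbf w|$. This gives a later vertex $q$ within $R_1$ of $w^K$. Neither $R_0$ nor $R_1$ depends on $K$. For $K$ large, Proposition 3.2 yields

$$\Lambda_s(g^{-1}h)=\Lambda_s(g^{-1}p)+\Lambda_s(p^{-1})+\Lambda_s(q)+\Lambda_s(q^{-1}h)\ge\Lambda_s(g^{-1})+\Lambda_s(h).$$

The reverse inequality is subadditivity. Fix such a $K$.

*Step 4.* It remains to count regular occurrences. Let $\pi$ be the probability of the word $\mathbf v$, and let $M>|\mathbf v|$. Let $E_i$ be the event that $\mathbf v$ occurs during $[i,i+|\mathbf v|]$ and that no slow interval of length at most $M$ meets this occurrence. These events have probability at least $\pi/2$ and a finite range of dependence. So, except with exponentially small probability, $E_i$ holds for at least $\pi k/4$ indices $i\in[0,k-|\mathbf v|]$.

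By (3), an interval of length $r$ is slow with probability at most $c^{-1}e^{-cr}$. We may therefore discard the event that a slow interval longer than $k$ meets $[0,k]$.

Suppose that $\pi k/8$ of the above occurrences are not regular. Each of them meets a slow interval longer than $M$ and contained in $[-k,2k]$. Select disjoint intervals among these greedily, by decreasing length. Each nonregular index $i$ lies within $2|I|$ of a selected interval $I$. So the selected intervals have total length at least $\pi k/48$.

Disjoint intervals are independent. Hence the probability that such a family exists is at most

$$e^{-c\pi k/96}\Big(1+\sum_{r>M}c^{-1}e^{-cr/2}\Big)^{3k+1},$$

which is exponentially small for $M$ large. Outside these events there are at least $\pi k/8$ regular occurrences, and a fixed proportion of them are disjoint. □

### 4.3. Proof of Theorem 4.1

Choose finitely many pairs $(w,J)$ such that the interiors of the intervals $J$ cover $[2-m,m-2]$. Apply Proposition 4.5 to each pair, with $u=1$.

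Suppose that $x_2\cdots x_{k-1}$ contains one of the occurrences it provides. Then the four terms of $\delta_s(x_1,\dots,x_k)$ split at a common time and cancel, for all $s\in J$. For $k\ge2$ and $s\ge m-2$, Lemma 3.1(ii) gives $\delta_s=\frac{m-s}2\delta_{m-2}$, and there is a similar identity for $s\le2-m$.

Let $\mathcal B_k\subset\Omega^k$ be the set of words on which $\delta_s\ne0$ for some $s$. We have shown the first of the following bounds, and the other two follow from Lemma 3.1:

$$\nu^{\otimes k}(\mathcal B_k)\le Ce^{-c_2k},\qquad|\delta_s|\le C,\qquad|\partial^\pm\delta_s|\le Ck.\tag{6}$$

Consider complex weights $\nu'$ with $|\nu'(x)|\le e^{c_2/2}\nu(x)$ for all $x$. For these weights, the $k$th term of (2) is $O(e^{-c_2k/2})$, uniformly in $s$. This proves convergence and analyticity. The series may also be differentiated termwise in $s$, from either side, and the $\partial^\pm\gamma_s$ are analytic in $\nu$.

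By telescoping,

$$\Lambda_s(X_N)=\sum_{1\le i\le j\le N}\delta_s(x_i,\dots,x_j).\tag{7}$$

Hence $\mathbb E\Lambda_s(X_N)=N\gamma_s+O(1)$, and $\mathbb E\Lambda_s(X_N)-\mathbb E\Lambda_s(X_{N-1})\to\gamma_s$. In particular $\gamma_s$ is concave in $s$.

We now show that, with probability tending to one,

$$0\le|X_N|-\max_s\Lambda_s(X_N)\le C\log N.\tag{8}$$

Put $g=X_N$. If $\inf g\ge0$ or $\sup g\le0$, then $|g|=\Lambda_{\pm m}(g)$ and there is nothing to prove. Otherwise the maximum is attained at some $s\in[2-m,m-2]$, which is interior to one of the intervals $J$.

Apply Proposition 4.5 to consecutive time windows of length $C\log N$. With probability tending to one, for each of our intervals $J$, there is a factorization $g=g_1\cdots g_r$ such that $|g_j|=O(\log N)$ and $\Lambda_{s'}(g)=\sum_j\Lambda_{s'}(g_j)$ for all $s'\in J$.

Let $k_j^-$ and $k_j^+$ be the smallest and largest minimizers in (1) for $g_j$. Taking one-sided derivatives at the maximizer $s$ gives

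$$\sum_jk_j^-\le0\le\sum_jk_j^+.$$

Switch from $k_j^-$ to $k_j^+$ one index at a time. This produces minimizers $k_j$ whose sum $k$ is $O(\log N)$. Then

$$|g|\le m|k|+\sum_j|g_j\Delta^{k_j}|=m|k|+\Lambda_s(g)+sk,$$

which proves (8).

Finally, by (6), (7) and the law of large numbers, $\Lambda_s(X_N)/N\to\gamma_s$ in probability. The convergence is uniform in $s$ by Lemma 3.1(iii). So (8) gives $\gamma=\max_s\gamma_s$. □

### 4.4. Proof of Theorem 4.2

(i) The functions $\partial^\pm\gamma_s$ are continuous in $\nu$, so $U_s$ is open. On $U_s$, the point $s$ is the unique maximizer. If $s$ is irrational, Lemma 3.1(iii) gives $\partial^-\gamma_s=\partial^+\gamma_s$, so $U_s$ is empty. If $\gamma$ is analytic on a connected open set that meets $U_s$, then $\gamma=\gamma_s$ on all of that set. The set then cannot meet another phase.

(iii) By superadditivity, $\gamma_{\inf}\ge\mathbb E[\inf X_m]/m$. The right side is a polynomial in $\nu$, and it is positive at the uniform law on $\{\sigma_1,\dots,\sigma_{n-1}\}$. So $U_m$ is nonempty, and by symmetry so is $U_{-m}$.

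Let $s\in\{m-2,\dots,2-m\}$ and $\nu\in\mathcal P$. Apply Proposition 4.5 to the braids $w,u$ of Lemma 3.4, with $s$ interior to $J$. With probability tending to one, $s'\mapsto\Lambda_{s'}(X_N)$ is then a sum of concave functions on $J$, at least $c'N$ of which equal $\Lambda_{s'}(w^Kuw^K)$. Each of these has a slope that drops by at least $1$ at $s$. Taking expectations and letting $N\to\infty$, we get

$$\partial^-\gamma_s(\nu)>\partial^+\gamma_s(\nu)\qquad\text{for every }\nu\in\mathcal P.$$

The continuous function $\partial^-\gamma_s+\partial^+\gamma_s$ is positive on $U_m$ and negative on $U_{-m}$. It vanishes somewhere on any path between them, and such a point lies in $U_s$.

(ii) If $\nu$ is in no phase, then one of the functions $\partial^\pm\gamma_s$ vanishes at $\nu$. Fix a segment $(\nu_z)_{0\le z\le1}$ with $\nu_0\in U_m$. Let $\mathcal F$ be the family of all the functions $z\mapsto\partial^\pm\gamma_s(\nu_z)$.

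These functions are holomorphic and uniformly bounded on a fixed neighborhood of $[0,1]$. By concavity, they are at least $\gamma_{\inf}(\nu_0)>0$ at $z=0$. By the theorems of Montel and Hurwitz, there are $p\in\mathbb N$ and $C$ such that, for all $f\in\mathcal F$ and $\varepsilon\le1$, the set $\{z\in[0,1]:|f(z)|\le\varepsilon\}$ is covered by $p$ intervals of length $C\varepsilon^{1/p}$.

By Lemma 3.1(iii), the sum of the first $k$ terms of the series for $\partial^\pm\gamma_s$ takes only $O(k^2)$ different forms as $s$ and the sign vary. By (6), the remainder is $O(e^{-c_3k})$. So $\mathcal F$ is covered by $O(k^2)$ uniform balls of radius $O(e^{-c_3k})$. The zeros in $[0,1]$ of all its members are therefore covered by $O(k^2)$ intervals of length $O(e^{-c_3k/p})$. They form a set of box dimension zero. Polar coordinates about $\nu_0$ give the statement about Lebesgue measure. □

### 4.5. Proof of Theorem 4.3

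Set $Y_N(s)=(\Lambda_s(X_N)-N\gamma_s)/\sqrt N$. In (7), the terms with $j-i+1=k$ form a stationary $k$-dependent sequence. By (6), their sum has variance $O(Nke^{-c_2k})$.

Truncate in $k$ and apply the central limit theorem for finitely dependent sequences. The finite-dimensional laws of $Y_N$, together with their covariances, converge to those of a centered Gaussian process $(G_s)$. The same computation, with the last bound in (6), gives

$$\mathbb E\big(Y_N(s)-Y_N(s')\big)^2\le C|s-s'|^2 .$$

By Kolmogorov's criterion, $Y_N\Rightarrow G$ in $C[-m,m]$. Therefore, by (8),

$$\frac{|X_N|-N\gamma}{\sqrt N}=\max_s\big(\sqrt N(\gamma_s-\gamma)+Y_N(s)\big)+o_{\mathbb P}(1)\ \Longrightarrow\ \max_{s_-\le s\le s_+}G_s .$$

On $[s_-,s_+]$ the functions $Y_N$ are concave, so $G$ is concave there. Since $-G$ has the same law, $G$ is affine there. The maximum is thus attained at an endpoint.

It remains to prove nondegeneracy. Take a word over $\Omega$, of length $l\ge1$, that represents $\Delta^{2j}$. Condition a given block of $l$ steps to spell this word. The mean of $\Lambda_s(X_N)$ becomes $\mathbb E\Lambda_s(X_{N-l})+2js$, so it changes by $2js-l\gamma_s+o(1)$.

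The variance of a function of independent blocks is at least the sum of the variances of its conditional expectations given each block. With $j=0$ and $\gamma_{s_\pm}=\gamma>0$, this gives $\operatorname{Var}G_{s_\pm}>0$. With $j=1$, it gives $\operatorname{Var}(G_{s_+}-G_{s_-})>0$ whenever $s_-<s_+$.

In the latter case, put $H=(G_{s_+}-G_{s_-})/2$. The limit has the form $H'+\lambda H+|H|$, where $H'$ is Gaussian and independent of $H$. The variable $\lambda H+|H|$ is not Gaussian, so by Cramér's theorem neither is the limit. □

## 5. No polynomial equations on four or more strands

In this section $n\ge4$ and $\Omega=S$.

**Theorem 5.1.** *The drift satisfies no nontrivial polynomial equation $P(\nu,\gamma(\nu))=0$ on any nonempty open subset of $U_{m-2}$ or $U_{2-m}$. In particular, $\gamma$ is not a semialgebraic function of $\nu$.*

By the Tarski–Seidenberg theorem, this rules out any description of $\gamma$ by finitely many polynomial equations and inequalities, with any number of auxiliary unknowns. By (5), the proof comes down to a study of $\gamma_{\sup}$.

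### 5.1. The supremum along a parabolic subgroup

Let $Q$ be a nonempty proper subset of $\{1,\dots,n-1\}$. The subgroup $B_Q=\langle\sigma_i:i\in Q\rangle$ is a sublattice of $B_n$. It has its own Garside element $\Delta_Q$ and its own supremum $\sup_Q$.

**Lemma 5.2.** *There are maps $\pi_Q:B_n\to B_Q$ and $\beta_Q:B_n\to\mathbb Z$ such that, for all $g\in B_n$ and $h\in B_Q$,*

$$\pi_Q(gh)=\pi_Q(g)h,\qquad\beta_Q(gh)=\beta_Q(g),\qquad\sup g=\max\big({\sup}_Q\pi_Q(g),\ \beta_Q(g)\big).$$

*Proof.* Let $A_k=\{h\in B_Q:h\preceq g^{-1}\Delta^k\}$. It is nonempty for large $k$. It is empty for very negative $k$, because some linking number of $gh$ is independent of $h$ and bounds $\sup(gh)$ from below. Let $\beta_Q(g)$ be the least $k$ for which $A_k$ is nonempty. For $k\ge\beta_Q(g)$, the set $A_k$ is closed under joins and bounded in exponent sum, so it has a greatest element $p_k$.

Write $g^{-1}\Delta^k=p_ky$, where $y$ is positive and has no prefix $\sigma_i$ with $i\in Q$. Then

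$$g^{-1}\Delta^{k+1}=p_k\Delta_Q\,\omega\,(\Delta^{-1}y\Delta),\qquad\omega=\Delta_Q^{-1}\Delta .$$

For $i\in Q$, the join of $\sigma_i$ and $\omega$ is $\sigma_i\omega=\omega(\Delta^{-1}\sigma_{i'}\Delta)$, for some $i'\in Q$. So $\sigma_i\preceq\omega\Delta^{-1}y\Delta$ would imply $\sigma_{i'}\preceq y$, which is false. Hence $p_{k+1}=p_k\Delta_Q$.

Define $\pi_Q(g)$ by $p_k=\pi_Q(g)^{-1}\Delta_Q^k$. The three identities follow, since $\sup g\le k$ if and only if $1\in A_k$. □

Set $h_i(g)=\lim_{k\to\infty}(\sup(g\sigma_i^k)-k)$. For $i\in Q$, this equals the same quantity computed in $B_Q$ for $\pi_Q(g)$. Let $\operatorname{tail}(g)$ be the last factor of the left normal form of $g$, with $\operatorname{tail}(\Delta^k)=\Delta$. Lemma 5.2 and the definition of the normal form give three facts.

(a) We have $h_i(g\sigma_i^{\pm1})=h_i(g)\pm1$, and $h_j(g\sigma_i^{\pm1})=h_j(g)$ for $|i-j|\ge2$.

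(b) We have $h_i(g)\le\sup g$. Equality holds if and only if $\sup(g\sigma_i)>\sup g$, that is, if and only if $\sigma_i$ is a suffix of $\operatorname{tail}(g)$. In that case $\operatorname{tail}(g\sigma_i)=\sigma_i$. Equality holds for at least one $i$.

(c) Suppose $\operatorname{tail}(g)=\sigma_j$. Multiplying $g$ by $\sigma_{j+1}\sigma_{j+2}\cdots\sigma_l$, or by $\sigma_{j-1}\sigma_{j-2}\cdots\sigma_l$, appends this word to the tail and leaves $\sup$ unchanged. Indeed, the new factor is simple, and $\sigma_j$ is the only generator that is a prefix of it.

Now work in $B_4$, and write $a=\sigma_1$, $b=\sigma_2$, $c=\sigma_3$. With $h_0=\beta_{\{1,3\}}$, Lemma 5.2 reads

$$\sup(ga^ic^j)=\max\big(h_1(g)+i,\ h_3(g)+j,\ h_0(g)\big).\tag{9}$$

Call $g$ *balanced* if $h_0(g)$, $h_1(g)$ and $h_3(g)$ are all at least $\sup g-2$.

**Lemma 5.3.** *Let $g\in B_4$. If one of $h_0(g),h_1(g),h_3(g)$ exceeds the other two by at least $2$, then $gb$ is balanced.*

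*Proof.* If $\operatorname{tail}(g')=b$, then (a)–(c) give $h_1(g')=h_3(g')=\sup g'-1$, and so $h_0(g')=\sup g'$.

If $h_0$ leads, then $h_2(g)=\sup g$ by (b). So $\operatorname{tail}(gb)=b$, and we are done.

Suppose that $h_1$ leads; the case of $h_3$ is symmetric. Write $g=g_0a^2$. By (9), $\sup g_0=h_1(g_0)=\sup g-2$, and hence $\operatorname{tail}(g)=a$. By (c), $\sup(gb)=\sup g$ and $h_3(gb)=\sup g-1$.

Next, $gba=(g_0\,aba)\,b$. We have $\sup(g_0\,aba)\le\sup g-1$ and $\sup(gba)\ge\sup g$. So the last letter raises the supremum, which gives $\operatorname{tail}(gba)=b$ and $\sup(gba)=\sup g$. By the first sentence of the proof and (a), $h_1(gb)=\sup g-2$. Finally $h_0(gb)=\sup g$, by (9). □

### 5.2. A scaling limit

For $\theta\in\mathbb R$ and small $\varepsilon>0$, define $\nu_{\varepsilon,\theta}\in\mathcal P$ as follows. The letter $b$ has probability $\varepsilon^2/4$. Each of $b^{-1},\sigma_4^{\pm1},\dots,\sigma_{n-1}^{\pm1}$ has probability $\varepsilon^6$. The remaining mass is shared so that $\nu(a^{\pm1})=\nu(c^{\pm1})$ is proportional to $1\pm\theta\varepsilon$.

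Let $W_1,W_2$ be standard Brownian motions and let $T$ be exponential with mean $2$, all three independent.

**Proposition 5.4.** *We have*

$$\lim_{\varepsilon\to0}\frac4\varepsilon\,\gamma_{\sup}(\nu_{\varepsilon,\theta})=M(\theta):=\mathbb E\max\big(0,\ W_1(T)+\theta T,\ W_2(T)+\theta T\big).$$

*Proof.* Cut the walk after each letter other than $a^{\pm1},c^{\pm1}$. This gives i.i.d. *rounds* $a^ic^jz$, of mean duration asymptotic to $4/\varepsilon^2$, in which $(i,j)$ is independent of $z$. By the central limit theorem,

$$\varepsilon(i,j)\Longrightarrow\big(W_1(T)+\theta T,\ W_2(T)+\theta T\big),$$

with bounded second moments. So $\xi=\max(0,i,j)$ satisfies $\varepsilon\mathbb E\xi\to M(\theta)$. A round raises $\sup$ by at most $\xi+1$, which gives the upper bound.

*The lower bound for $n=4$.* By (9), a round that starts from a balanced braid raises $\sup$ by at least $\xi-3$. Any round raises it by at least $-|i|-|j|-1$. The largest atoms of $i$, $j$ and $i-j$ tend to zero with $\varepsilon$. So, by Lemma 5.3, a round ends at a balanced braid with probability $1-o(1)$, uniformly in its starting point. Since each round is independent of its starting point, the mean gain per round is $(M(\theta)+o(1))/\varepsilon$.

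*The lower bound for $n\ge5$.* Take $Q=\{1,2,3\}$, so that $B_Q=B_4$, and set $\psi=\sup_Q\circ\,\pi_Q$. Then $h_1,h_2,h_3\le\psi\le\sup$.

Call the letters $\sigma_j^{\pm1}$ with $j\ge4$ *far*. Cut the walk after each far letter, to get *epochs* $Yz$ with $Y\in B_4$. Let $\Sigma$ be the sum of $\xi+1$ over the rounds of an epoch. An epoch has of order $\varepsilon^{-4}$ rounds, and $\varepsilon^5\Sigma$ converges in law, and in mean, to an exponential variable.

Apply the argument for $n=4$ to $\pi_Q(g)$. Uniformly in $g$, we obtain

$$\psi(gY)-\psi(g)\le\Sigma,\qquad\mathbb E[\psi(gY)-\psi(g)]\ge(1-o(1))\,\mathbb E\Sigma.\tag{10}$$

Also, with probability $1-o(1)$, the last round of the epoch starts where $\pi_Q$ is balanced. Hence, uniformly in $g$ and with probability $1-o(1)$,

$$\psi(gY)>\psi(g)+\varepsilon^{-2},\qquad h_1(gY)\ge\psi(gY)-\tfrac12\varepsilon^{-2}.\tag{11}$$

Call $g$ *exposed* if $\psi(g)\ge\sup g-\varepsilon^{-2}$. Far letters do not change $h_1$. This gives the following observation.

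$(*)$ If $\psi(gY)=\sup(gY)$ and (11) holds, then the product of $gY$ with at most $n$ far letters is exposed.

If $g$ is exposed, then (11) gives $\psi(gY)>\sup g\ge\beta_Q(g)$, so $(*)$ applies. Thus an exposed start is followed by an exposed start with probability $1-o(1)$.

Next we show that, from any start, one of the next $n$ epochs starts exposed with probability at least some $p>0$ independent of $\varepsilon$. Let $g$ be the position just before the first far letter. If $\psi(g)=\sup g$, use $(*)$.

Otherwise, by (b), $h_j(g)=\sup g$ for some $j\ge4$. With probability at least $(2n)^{-n}$, the next far letters are $\sigma_j,\sigma_{j-1},\dots,\sigma_4$. All but the last of them commute with $B_4$. So the position reached is

$$g'\sigma_j\cdots\sigma_4,\qquad g'\in gB_4,$$

with $g'=g$ if $j=4$. By (a), $h_j(g')=\sup g$. There are two cases.

- If $\sup g'=\sup g$, then (b) and (c) show that $h_3=\sup-1$ at this position. So it is exposed.
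- If $\sup g'>\sup g$, then $\psi(g')=\sup g'$. So $(*)$ applies with probability $1-o(1)$.

Let $u_r$ be the probability that the $r$th epoch does not start exposed. The last two conclusions give $u_{r+n}\le o(1)+(1-p/2)u_r$, uniformly in $r$. So $\limsup_ru_r=o(1)$.

By (10), an epoch with an exposed start raises $\sup$ by at least $(1-o(1))\mathbb E\Sigma$ on average. An epoch with any other start lowers it by $O(\mathbb E\Sigma)$ on average. Dividing by the mean duration of an epoch completes the proof. □

### 5.3. Proof of Theorem 5.1

By mirror symmetry, it is enough to consider $U_{2-m}$. Suppose that $\gamma$ satisfies a nontrivial polynomial equation on an open subset of this phase. By (5), so does $\gamma_{\sup}$. By Theorem 4.1, the equation then holds on all of $\mathcal P$.

An analytic function on a connected open semialgebraic set that satisfies such an equation is semialgebraic [3, Section 8.1]. By Proposition 5.4, $M$ is semialgebraic, and so are its derivatives.

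Let $\phi$ and $F$ be the standard normal density and distribution function. The maximum of two independent standard normal variables has density $2\phi F$. Condition on $T=r^2$ and differentiate twice. With $\lambda=\sqrt{1+\theta^2}$, we get

$$M''(\theta)=2\int_0^\infty r^4e^{-r^2/2}\phi(\theta r)F(-\theta r)\,dr=2\lambda^{-5}H(\theta/\lambda),$$

where

$$H(y)=\int_0^\infty x^4\phi(x)F(-yx)\,dx .$$

So $H$ is semialgebraic on $(-1,1)$. But

$$H'(y)=-\frac1{2\pi}\int_0^\infty x^5e^{-(1+y^2)x^2/2}\,dx=-\frac4{\pi(1+y^2)^3}.$$

Hence $H(y)$ is $-\frac3{2\pi}\arctan y$ plus a rational function, which is not algebraic. This is a contradiction.

Finally, a semialgebraic function satisfies a nontrivial polynomial equation, and $U_{2-m}$ is nonempty by Theorem 4.2. So $\gamma$ is not semialgebraic. □
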